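\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rsym}{\mathbb{R}^{d\times d}_{\mathrm{sym}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bef}{\boldsymbol{f}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
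\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{A short proof of global solvability for strain-limiting viscoelasticity with Dirichlet boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}\v{c}ek, Patel, \c{S}eng\"{u}l and S\"{u}li proved that the Dirichlet problem for a strain-limiting viscoelastic body has a unique global weak solution with an integrable stress. We give a shorter and more elementary proof. A change of unknown makes the system parabolic, and a single implicit Euler scheme supplies the approximations. The lack of weak compactness in $L^1$ is overcome by gluing the stress to a constant multiple of the strain along a level set of its modulus. The only spatial regularity needed for this comes from one test with the Laplacian. We also show that a time-integrability condition on the data, used in the original proof but missing from its statement, cannot be omitted.
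\end{abstract}

\begin{keyword}
nonlinear viscoelasticity \sep strain-limiting theory \sep weak solution \sep time discretization \sep truncation
\MSC 35K99 \sep 74D10 \sep 74H20
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded open set and let $T,\alpha,\beta>0$. Write $Q:=(0,T)\times\Omega$, $Q_\delta:=(\delta,T)\times\Omega$ and $\Gamma:=(0,T)\times\partial\Omega$. We consider the following system for a displacement $\bu:Q\to\R^d$ and a stress $\bT:Q\to\Rsym$:
\begin{subequations}\label{model}
\begin{alignat}{2}
\partial_{tt}\bu-\diver\bT&=\bef &&\quad\text{in }Q,\label{momentum}\\
\alpha\beps(\bu)+\beta\partial_t\beps(\bu)&=\bG(\bT)&&\quad\text{in }Q,\label{law}\\
\bu(0)=\bu_0(0),\quad\partial_t\bu(0)&=\partial_t\bu_0(0)&&\quad\text{in }\Omega,\label{initial}\\
\bu&=\bu_0&&\quad\text{on }\Gamma.\label{boundary}
\end{alignat}
\end{subequations}
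Here $\beps(\bu)$ is the symmetric part of $\nabla\bu$, $\bef$ is the body force, and one function $\bu_0:Q\to\R^d$ carries both the initial and the boundary data.

The material is described by a strictly convex $\phi\in\mathcal{C}^2([0,\infty))$ with $\phi(0)=\phi'(0)=0$, through
\begin{gather}
\bG(\bT)=\phi'(|\bT|)\frac{\bT}{|\bT|},\tag{G1}\label{G1}\\
\phi''(s)\le\frac{C}{1+s}\quad\text{for }s\ge0,\qquad L:=\lim_{s\to\infty}\phi'(s)<\infty.\tag{G2}\label{G2}
\end{gather}
These conditions are equivalent to (A1)--(A4) of \cite{BPSS} with $p=1$. Since $|\bG|<L$, the left-hand side of \eqref{law} is bounded, whereas the energy controls $\bT$ only in $L^1$. The main task is to show that concentrations of approximate stresses leave no trace in \eqref{momentum}.

We omit target spaces from the notation and write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. No regularity of $\partial\Omega$ is assumed. Accordingly, \eqref{boundary} means that $(\bu-\bu_0)(t)\in W^{1,2}_0(\Omega)$ for a.e.\ $t$, and $W^{1,\infty}_0(\Omega):=W^{1,\infty}(\Omega)\cap W^{1,2}_0(\Omega)$. On a Lipschitz domain both conventions agree with the usual ones in terms of traces.

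\subsection{Statement of the main results}

Our aim is a new proof of the limiting strain theorem \cite[Theorem 1.2]{BPSS}. All references to \cite{BPSS} are to the arXiv version of November 2020.

\begin{theorem}\label{main}
Let $\bG$ satisfy \eqref{G1} and \eqref{G2}. Suppose that
\begin{gather}
\bu_0\in W^{1,\infty}(0,T;W^{1,2}(\Omega))\cap W^{2,1}(0,T;L^2(\Omega)),\qquad\bef\in L^2(Q),\label{D1}\\
\|\alpha\beps(\bu_0)+\beta\partial_t\beps(\bu_0)\|_{L^\infty(Q)}<L,\label{D2}
\end{gather}
and that, for every $\delta\in(0,T)$,
\begin{align}
\partial_{tt}\beps(\bu_0)&\in L^\infty(Q_\delta),\label{D3}\\
\partial_{tt}\bu_0&\in L^2(Q_\delta).\label{D4}
\end{align}
Then there is exactly one couple $(\bu,\bT)$ with
\begin{equation}\label{class}
\begin{gathered}
\bu\in W^{1,\infty}(0,T;W^{1,2}(\Omega))\cap\mathcal{C}^1([0,T];L^2(\Omega))\cap W^{2,2}_{loc}(0,T;L^2(\Omega)),\\
\beps(\bu),\ \partial_t\beps(\bu)\in L^\infty(Q),\qquad\bT\in L^1(Q),
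\end{gathered}
\end{equation}
that satisfies \eqref{law} a.e.\ in $Q$, the conditions \eqref{initial} and \eqref{boundary}, and
\begin{equation}\label{WF}
\int_\Omega\partial_{tt}\bu\cdot\by+\bT\cdot\nabla\by\dx=\int_\Omega\bef\cdot\by\dx\qquad\forall\,\by\in W^{1,\infty}_0(\Omega),\quad\text{for a.e. }t\in(0,T).
\end{equation}
\end{theorem}

There is one difference from the statement in \cite{BPSS}, which does not list \eqref{D4}. The proof given there uses this condition, since $\|\partial_{tt}\bu_0\|_2^2$ is integrated in time in its Lemma~3.1 and Section~4.1. On a Lipschitz domain, by \eqref{D3} and Korn's inequality, \eqref{D4} restricts only the rigid part of $\bu_0$. Without it the statement is false.

\begin{remark}\label{example}
Take $d=1$, $\Omega=(0,1)$, $T=2$, $f=0$ and $u_0(t,x):=\int_0^t|s-1|^{1/4}\ds$. Then \eqref{D1}--\eqref{D3} hold. Suppose that $u$ satisfies \eqref{class} and \eqref{boundary}, and set $y(t):=\partial_tu(t)-\partial_tu(1)$. The functions $y(t)$ are uniformly Lipschitz in $x$ and equal $|t-1|^{1/4}$ at $x=0$. Hence $\|y(t)\|_2^2\ge c|t-1|^{3/4}$ for $t$ near $1$. But $u\in W^{2,2}_{loc}(0,T;L^2(\Omega))$ gives $\|y(t)\|_2^2\le C|t-1|$, a contradiction.
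\end{remark}

In \cite{BPSS}, the approximations for Theorem~\ref{main} come from the following result on power-law growth \cite[Theorem 1.1]{BPSS}. We do not use it. For completeness we show at the end that our change of unknown reduces it to classical monotone operator theory.

\begin{theorem}\label{power}
Let $1<p<\infty$, $p'>2d/(d+2)$ and $V:=W^{1,p'}_0(\Omega)$. Let $\bG:\Rsym\to\Rsym$ be continuous and monotone, with $\bG(\bT)\cdot\bT\ge C_1|\bT|^p-C_2$ and $|\bG(\bT)|\le C_2(1+|\bT|)^{p-1}$ for some $C_1,C_2>0$. Set
\[
\mathcal{U}:=\mathcal{C}^1([0,T];L^2(\Omega))\cap W^{1,p'}(0,T;W^{1,p'}(\Omega))\cap W^{2,p}(0,T;V^*).
\]
If $\bu_0\in\mathcal{U}$ and $\bef\in L^p(0,T;V^*)$, then \eqref{model} has a solution $(\bu,\bT)\in\mathcal{U}\times L^p(Q)$, in the sense that \eqref{momentum} holds in $V^*$ and $\bu-\bu_0\in V$ for a.e.\ $t$. The displacement is unique, and so is the stress if $\bG$ is strictly monotone.
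\end{theorem}

\subsection{Relation to earlier work}

The law \eqref{law} belongs to Rajagopal's implicit constitutive theory \cite{Raj} and was derived by Erbay and \c{S}eng\"{u}l \cite{ES}. For the steady problem, Beck, Bul\'{\i}\v{c}ek, M\'{a}lek and S\"{u}li \cite{BBMS} discovered that the radial structure of $\bG$, together with a weighted interior estimate and a cut-off in $|\bT|$, leads to an integrable stress. The evolutionary problem was solved in the periodic case in \cite{BPSSper} and for Dirichlet data in \cite{BPSS}. Related results concern a first-order parabolic analogue \cite{BHM} and dynamic fracture \cite{Patel}.

The proof in \cite{BPSS} first establishes Theorem~\ref{power} by a Galerkin scheme and Minty's method. It then derives regularity estimates in time and in space, the latter through an identity with six terms. The limit stress is identified by the biting lemma, Egorov's theorem and a second use of Minty's method. The momentum balance is recovered from a renormalized equation, and uniqueness rests on a density lemma from \cite{BBMS}.

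The present proof differs in three respects.
\begin{enumerate}
\item We solve a first-order equation for $\bw=\alpha\bu+\beta\partial_t\bu$ by a single sequence of convex minimization problems. In the compactness argument, time is then only a parameter.
\item The weighted estimate follows from one test with $\eta^2\Delta\bw$, because $|\Delta\bw|\le C|\nabla\beps(\bw)|$ pointwise. It also gives pointwise convergence of the stress, so that neither the biting lemma nor Minty's method is needed.
\item On the level set $\{|\bT|=k\}$ the stress is a constant multiple of $\beps(\bw)$. We glue these two fields together there and read off the divergence of the result. This replaces the renormalized equation.
\end{enumerate}

Several ingredients are borrowed. The principle behind the second and third points is that of \cite{BBMS}; our contribution is the shorter way of carrying it out. The regularization $\bG(\bT)+\bT/n$, the use of the safety strain condition \eqref{D2}, and the use of the conjugate potential to bound the acceleration are taken from \cite{BPSS}, where $\bw$ also occurs in test functions. In one dimension, Erbay, Erkip and \c{S}eng\"{u}l \cite{EES} took the sum of the strain and the strain rate as the unknown of a heat equation. The time discretization is Rothe's method, which was applied to a power-law version of \eqref{model} in \cite{CCS}. The cut-off in Lemma~\ref{green} is due to Ahlfors \cite{Ahlfors}.

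Section~\ref{s:red} contains the change of unknown and some preliminaries. The spatial estimate and the gluing argument are in Section~\ref{s:reg}. Theorems~\ref{main} and~\ref{power} are proved in Sections~\ref{s:main} and~\ref{s:power}, respectively. Constants are independent of the indices $n$, $j$ and $k$ unless indicated otherwise.

\section{Reduction to a parabolic problem}\label{s:red}

We use two elementary facts about the symmetric gradient: Korn's inequality $\|\nabla\by\|_2^2\le2\|\beps(\by)\|_2^2$ for $\by\in W^{1,2}_0(\Omega)$, and the distributional identity
\begin{equation}\label{laplace}
\Delta\by=\diver\big(2\beps(\by)-(\tr\beps(\by))\bI\big).
\end{equation}

\subsection{The new unknown}

Define
\[
(J\bz)(t):=\frac1\beta\int_0^t\mathrm{e}^{-\alpha(t-s)/\beta}\bz(s)\ds,\qquad K\bz:=\alpha\,\partial_tJ\bz=\frac\alpha\beta(\bz-\alpha J\bz).
\]
Thus $J\bz$ solves $\alpha J\bz+\beta\partial_tJ\bz=\bz$ with zero initial value, and
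\begin{equation}\label{K}
\|K\bz(t)\|_2\le C\Big(\|\bz(t)\|_2+\int_0^t\|\bz\|_2\ds\Big).
\end{equation}
Put
\[
\bw_0:=\alpha\bu_0+\beta\partial_t\bu_0,\qquad\bE_0:=\beps(\bw_0),\qquad\bh:=\beta(\bef-\partial_{tt}\bu_0).
\]
Since $\beta\partial_{tt}J\bz=\partial_t\bz-K\bz$, the substitution $\bu=\bu_0+J\bz$ turns \eqref{model} into
\begin{equation}\label{P}
\partial_t\bz-\beta\diver\bT=\bh+K\bz,\qquad\bE_0+\beps(\bz)=\bG(\bT),\qquad\bz(0)=\mathbf{0},\qquad\bz|_\Gamma=\mathbf{0}.
\end{equation}

Under the hypotheses of Theorem~\ref{main}, there is a $\kappa\in(0,1]$ such that, for every $\delta\in(0,T)$,
\begin{equation}\label{data}
|\bE_0|\le L-2\kappa,\qquad\partial_t\bE_0\in L^\infty(Q_\delta),\qquad\bh\in L^1(0,T;L^2(\Omega))\cap L^2(Q_\delta).
\end{equation}
Only the second assertion needs proof. By \eqref{D3}, it follows once we know that
\begin{equation}\label{strain0}
\bH:=\beps(\bu_0)\quad\text{and}\quad\partial_t\bH\quad\text{belong to }L^\infty(Q).
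\end{equation}
Integrating $\alpha\partial_t\bH=\partial_t\bE_0-\beta\partial_{tt}\bH$ over $(T/2,T)$ bounds the mean of $\partial_t\bH$ over this interval, uniformly in $x$. By \eqref{D3}, $\partial_t\bH$ is therefore bounded on $Q_{T/2}$, and so is $\bH=(\bE_0-\beta\partial_t\bH)/\alpha$. Solving $\alpha\bH+\beta\partial_t\bH=\bE_0$ backwards in time gives \eqref{strain0}.

\subsection{Regularization of the constitutive law}

The map $\bG$ is a homeomorphism of $\Rsym$ onto the open ball of radius $L$. It is of class $\mathcal{C}^1$, and $D\bG(\bT)$ is symmetric, with eigenvalues among $\phi''(|\bT|)$ and $\phi'(|\bT|)/|\bT|$. By \eqref{G2}, both numbers lie in $[0,C/(1+|\bT|)]$. For $n\in\mathbb{N}$ set
\[
\bG_n(\bT):=\bG(\bT)+\frac{\bT}{n},\qquad\mu_n(\bT):=\min\{1+|\bT|,n\},\qquad e_n(\bT):=|\bT|+\frac{|\bT|^2}{n}.
\]
Then $\mu_n\ge1$ and, with the first two inequalities understood for quadratic forms,
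\begin{equation}\label{DG}
\frac1n\le D\bG_n(\bT)\le\frac{C}{\mu_n(\bT)},\qquad\frac{|\bT|^2}{\mu_n(\bT)}\le e_n(\bT).
\end{equation}
In particular, $\bG_n$ is a bijection of $\Rsym$, and $\bG_n^{-1}$ is Lipschitz and strongly monotone. This inverse is the gradient of the convex conjugate $F_n^*$ of $F_n(\bT):=\phi(|\bT|)+|\bT|^2/(2n)$, and
\begin{equation}\label{conj}
0\le F_n^*(\bG_n(\bT))\le\bT\cdot\bG_n(\bT)\le Ce_n(\bT).
\end{equation}

\subsection{Integration by parts}

We first dispose of the removable part of the boundary; on a Lipschitz domain there is none. Let $Z$ consist of the points of $\partial\Omega$ that lie in an open ball $B$ for which $B\setminus\Omega$ has zero $W^{1,2}$-capacity. Then $Z$ has zero capacity and $\Omega\cup Z$ is open. Adding $Z$ to $\Omega$ changes none of the spaces $L^q$, $W^{1,2}$, $W^{1,2}_0$ \cite[Chapter 2]{HKM}, and so does not change Theorem~\ref{main}. We therefore assume that $Z=\emptyset$. Now suppose that an element of $W^{1,2}_0(\Omega)$, extended by zero, has a continuous representative. This representative vanishes quasi-everywhere outside $\Omega$ \cite[Chapter 4]{HKM}, and hence everywhere on $\partial\Omega$.

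\begin{lemma}\label{green}
Let $\bT\in L^1(\Omega;\Rsym)$ with $\diver\bT\in L^2(\Omega)$, and let $\by\in W^{1,2}_0(\Omega)$ with $\beps(\by)\in L^\infty(\Omega)$. Then
\[
\int_\Omega\bT\cdot\beps(\by)\dx=-\int_\Omega\diver\bT\cdot\by\dx.
\]
\end{lemma}

\begin{proof}
If $\by$ has compact support in $\Omega$, this follows by mollifying $\by$ and using dominated convergence.

In general, extend $\by$ by zero. By \eqref{laplace}, $y_i=\sum_j\partial_j\Phi*A_{ij}$, where $\Phi$ is the fundamental solution of the Laplacian and $\bA$ is bounded with bounded support. Let $r:=|x-x'|\le\frac12$. We split the convolution at distance $2r$ from $x$ and use $|\nabla\Phi(\xi)|\le C|\xi|^{1-d}$ and $|\nabla^2\Phi(\xi)|\le C|\xi|^{-d}$, which gives
\[
|\by(x)-\by(x')|\le Cr\log(1/r).
\]
So $\by$ is continuous and vanishes on $\partial\Omega$. With $\rho:=\operatorname{dist}(\cdot,\partial\Omega)$, it follows that $|\by|\le C\rho\log(1/\rho)$ where $\rho<1/\mathrm{e}$. On this set define
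\[
\chi_m:=\min\big\{1,\big(2-m^{-1}\log\log(1/\rho)\big)_+\big\},
\]
and let $\chi_m:=1$ in the rest of $\Omega$. Then $\chi_m$ is Lipschitz with compact support in $\Omega$, $\chi_m\to1$ pointwise, and $|\by||\nabla\chi_m|\le C/m$. Apply the first case to $\chi_m\by$ and let $m\to\infty$.
\end{proof}

\section{Regularity estimate and compactness}\label{s:reg}

Nothing in this section involves time derivatives or boundary conditions.

\subsection{Spatial regularity}

\begin{lemma}\label{weighted}
Let $\bw\in W^{1,2}(\Omega)$ and $\bT\in L^2(\Omega;\Rsym)$ satisfy $\bE:=\beps(\bw)=\bG_n(\bT)$ and $\bg:=\diver\bT\in L^2(\Omega)$. Then $\bE,\bT\in W^{1,2}_{loc}(\Omega)$ and, for every $\eta\in\mathcal{C}^\infty_c(\Omega)$,
\begin{equation}\label{west}
\int_\Omega\eta^2\mu_n(\bT)|\nabla\bE|^2\dx\le C(\eta)\int_\Omega|\bg|^2+e_n(\bT)\dx.
\end{equation}
\end{lemma}

\begin{proof}
The qualitative statement is the usual difference quotient argument. Let $\partial^s$ be a difference quotient with small step $s$, and let $\by:=\eta^2\partial^s\bw$. Testing $\diver\bT=\bg$ with $\partial^{-s}\by$ gives
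\[
\int_\Omega\partial^s\bT\cdot\beps(\by)\dx\le\|\bg\|_2\|\nabla\by\|_2\le\sqrt2\,\|\bg\|_2\|\beps(\by)\|_2.
\]
As $\partial^s\bT\cdot\partial^s\bE\ge c|\partial^s\bE|^2$ and $|\partial^s\bT|\le n|\partial^s\bE|$, Young's inequality yields $\|\eta\,\partial^s\bE\|_2\le C(n,\eta)(\|\bg\|_2+\|\nabla\bw\|_2)$. Hence $\bE$ and $\bT=\bG_n^{-1}(\bE)$ belong to $W^{1,2}_{loc}(\Omega)$.

For the uniform estimate we test with $\eta^2\Delta\bw$. Since $\beps(\Delta\bw)=\Delta\bE$, two integrations by parts give, with summation over $i$,
\begin{equation}\label{identity}
\int_\Omega\eta^2\,\partial_i\bT\cdot\partial_i\bE\dx=\int_\Omega(\eta^2\bg+2\eta\,\bT\nabla\eta)\cdot\Delta\bw-2\eta\,\partial_i\eta\;\bT\cdot\partial_i\bE\dx.
\end{equation}
Indeed, this holds for our $\bT$ and any smooth $\bw$ with $\bE=\beps(\bw)$. It extends to our $\bw$ by mollification, because $|\Delta\bw|\le C|\nabla\bE|$ by \eqref{laplace}.

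A symmetric operator with $0\le\mathcal{A}\le a$ satisfies $|\mathcal{A}\xi|^2\le a\,\mathcal{A}\xi\cdot\xi$. Thus $\partial_i\bE=D\bG_n(\bT)\partial_i\bT$ and \eqref{DG} imply $\mu_n(\bT)|\nabla\bE|^2\le C\,\partial_i\bT\cdot\partial_i\bE$. Consequently,
\[
\int_\Omega\eta^2\mu_n(\bT)|\nabla\bE|^2\dx\le C(\eta)\int_\Omega(|\bg|+|\bT|)\,|\eta\nabla\bE|\dx.
\]
Young's inequality, $\mu_n\ge1$ and $|\bT|^2/\mu_n\le e_n$ give \eqref{west}.
\end{proof}

\subsection{Compactness by gluing}

\begin{proposition}\label{closed}
Let $I$ be a bounded open interval and $U:=I\times\Omega$. For an infinite set of indices $n$, let $\bw_n\in L^2(I;W^{1,2}(\Omega))$ and $\bT_n\in L^2(U;\Rsym)$ satisfy
\[
\bE_n:=\beps(\bw_n)=\bG_n(\bT_n),\qquad\int_Ue_n(\bT_n)\dx\dt\le\Lambda.
\]
Suppose that $\bw_n\to\bw$ strongly and $\bg_n:=\diver\bT_n\rightharpoonup\bg$ weakly in $L^2(U)$. Then there is a $\bT\in L^1(U;\Rsym)$ with
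\[
\beps(\bw)=\bG(\bT),\qquad\diver\bT=\bg,\qquad\|\bT\|_{L^1(U)}\le\Lambda.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: pointwise convergence.} We have $\bT_n/n\to\mathbf{0}$ in $L^2(U)$, so $\bE_n$ is bounded in $L^2(U)$. Integrating \eqref{west} in time gives
\begin{equation}\label{wn}
\int_U\eta^2\mu_n(\bT_n)|\nabla\bE_n|^2\dx\dt\le C(\eta).
\end{equation}
Therefore
\[
\int_U\eta^2|\bE_n-\bE_m|^2\dx\dt=-\int_U(\bw_n-\bw_m)\cdot\diver\big(\eta^2(\bE_n-\bE_m)\big)\dx\dt\le C(\eta)\|\bw_n-\bw_m\|_{L^2(U)}.
\]
Along a subsequence, then, $\bG(\bT_n)=\bE_n-\bT_n/n\to\beps(\bw)$ a.e. By Fatou's lemma, $\liminf_n|\bT_n|<\infty$ a.e., so $\beps(\bw)$ lies a.e.\ in the range of $\bG$. Since $\bG^{-1}$ is continuous on that range,
\[
\bT_n\to\bT:=\bG^{-1}(\beps(\bw))\qquad\text{a.e. in }U.
\]
Fatou's lemma also gives $\|\bT\|_{L^1(U)}\le\Lambda$.

\emph{Step 2: gluing.} Fix $k\ge1$ and let $n\ge k$. By \eqref{G1}, every matrix $\bS$ with $|\bS|=k$ satisfies $\bS=\lambda_n\bG_n(\bS)$, where
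\[
\lambda_n:=\frac{k}{\phi'(k)+k/n}\le\frac{k}{\phi'(1)}.
\]
Hence the field
\[
\bS_n:=\begin{cases}\lambda_n\bE_n&\text{on }B_n:=\{|\bT_n|>k\},\\ \bT_n&\text{on }U\setminus B_n\end{cases}
\]
is a Lipschitz function of $\bT_n$, and so belongs to $W^{1,2}_{loc}(\Omega)$ for a.e.\ $t$. The gradients of two Sobolev functions agree a.e.\ on the set where the functions agree \cite[Lemma 7.7]{GT}. Thus
\begin{equation}\label{glue}
\diver\bS_n=\bg_n+\mathbf{1}_{B_n}(\lambda_n\diver\bE_n-\bg_n).
\end{equation}
Let $\bzeta\in\mathcal{C}^\infty_c(U;\R^d)$, and choose $\eta$ equal to $1$ on the projection of its support to $\Omega$. On $B_n$ we have $\mu_n(\bT_n)\ge k$, so that $\lambda_n\le C\sqrt{k\mu_n(\bT_n)}$. By \eqref{glue}, the Cauchy--Schwarz inequality and \eqref{wn},
\begin{equation}\label{error}
\Big|\int_U\bS_n\cdot\nabla\bzeta+\bg_n\cdot\bzeta\dx\dt\Big|\le C\int_{B_n}|\bzeta|\Big(|\bg_n|+\sqrt{k\mu_n(\bT_n)}\,|\nabla\bE_n|\Big)\dx\dt\le C(\bzeta)\sqrt{k|B_n|}.
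\end{equation}

\emph{Step 3: the limit.} For fixed $k$, the fields $\bS_n$ are bounded in $L^2(U)$. They converge a.e., hence weakly, to the field $\bS^k$ that equals $\bT$ where $|\bT|\le k$ and $k\bG(\bT)/\phi'(k)$ elsewhere. Moreover, $\limsup_n|B_n|\le|\{|\bT|\ge k\}|$. So \eqref{error} gives
\[
\Big|\int_U\bS^k\cdot\nabla\bzeta+\bg\cdot\bzeta\dx\dt\Big|\le C(\bzeta)\Big(\int_{\{|\bT|\ge k\}}|\bT|\dx\dt\Big)^{1/2}.
\]
As $k\to\infty$, the right-hand side tends to zero. Also $\bS^k\to\bT$ in $L^1(U)$, because $|\bS^k|\le C|\bT|$. Thus $\diver\bT=\bg$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}

\subsection{Time discretization}

Let $\tau:=T/n$, $t_j:=j\tau$ and $I_j:=(t_{j-1},t_j]$. Let $P_n$ replace a function of time by its mean on each $I_j$, and let $\bE_0^j$ be the mean of $\bE_0$ on $I_j$. Starting from $\bz^0:=\mathbf{0}$, we construct $\bz^1,\dots,\bz^n$ and write
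\[
\bz_n:=\bz^j,\qquad\tilde\bz_n:=\bz^{j-1}\qquad\text{on }I_j.
\]
The mean $\bb^j$ of $\bh+K\tilde\bz_n$ on $I_j$ depends only on $\bz^0,\dots,\bz^{j-1}$. We may therefore define $\bz^j$ as the minimizer over $W^{1,2}_0(\Omega)$ of the continuous, strictly convex and coercive functional
\[
\by\mapsto\int_\Omega\beta F_n^*(\bE_0^j+\beps(\by))+\frac{|\by-\bz^{j-1}|^2}{2\tau}-\bb^j\cdot\by\dx.
\]
With $\bE^j:=\bE_0^j+\beps(\bz^j)$ and $\bT^j:=\bG_n^{-1}(\bE^j)$, its Euler--Lagrange equation reads
\begin{equation}\label{EL}
\int_\Omega\frac{\bz^j-\bz^{j-1}}{\tau}\cdot\by+\beta\,\bT^j\cdot\beps(\by)\dx=\int_\Omega\bb^j\cdot\by\dx\qquad\forall\,\by\in W^{1,2}_0(\Omega).
\end{equation}
Let $\bT_n:=\bT^j$ on $I_j$, and let $\hat\bz_n$ be the piecewise affine function of time with $\hat\bz_n(t_j)=\bz^j$.

\subsection{Uniform bounds}

By \eqref{data}, and because $\phi'(s)\to L$,
\[
\bT^j\cdot\beps(\bz^j)\ge\big(\phi'(|\bT^j|)-L+2\kappa\big)|\bT^j|+\frac{|\bT^j|^2}{n}\ge\kappa\,e_n(\bT^j)-C.
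\]
Put $M_j:=\max_{i\le j}\|\bz^i\|_2$. Taking $\by=\tau\bz^j$ in \eqref{EL} and summing, we obtain
\[
\frac12\|\bz^j\|_2^2+\beta\kappa\int_0^{t_j}\!\!\int_\Omega e_n(\bT_n)\dx\dt\le Ct_j+M_j\sum_{i=1}^j\tau\|\bb^i\|_2.
\]
By \eqref{K}, $\tau\|\bb^i\|_2\le\int_{I_i}\|\bh\|_2\dt+C\tau M_{i-1}$. The right-hand side of the preceding display is nondecreasing in $j$, so it also bounds $\frac12M_j^2$. Hence $M_j\le C+C\tau\sum_{i<j}M_i$, and the discrete Gr\"{o}nwall lemma gives $M_n\le C$. It follows that
\begin{equation}\label{E1}
\|\bz^j\|_2^2+\int_0^{t_j}\!\!\int_\Omega e_n(\bT_n)\dx\dt\le C\int_0^{t_j}1+\|\bh\|_2\dt.
\end{equation}
Since $|\beps(\bz_n)|\le2L+|\bT_n|/n$, Korn's inequality now bounds $\bz_n$ and $\hat\bz_n$ in $L^2(0,T;W^{1,2}_0(\Omega))$.

Next fix $\delta\in(0,T)$ and let $\tau\le\delta/8$. At least $\delta/(4\tau)$ of the intervals $I_i$ lie in $(\delta/2,\delta)$. By \eqref{E1} and \eqref{conj}, one of them satisfies $\int_\Omega F_n^*(\bE^i)\dx\le C/\delta$. For $j>i$, take $\by=\bz^j-\bz^{j-1}$ in \eqref{EL}. Convexity and \eqref{data} give
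\[
\bT^j\cdot(\bE^j-\bE^{j-1})\ge F_n^*(\bE^j)-F_n^*(\bE^{j-1}),\qquad\|\bE_0^j-\bE_0^{j-1}\|_\infty\le C(\delta)\tau,
\]
and therefore
\[
\frac{\|\bz^j-\bz^{j-1}\|_2^2}{2\tau}+\beta\int_\Omega F_n^*(\bE^j)-F_n^*(\bE^{j-1})\dx\le\frac\tau2\|\bb^j\|_2^2+C(\delta)\,\tau\|\bT^j\|_1.
\]
We sum over $j>i$ and use \eqref{E1}, $F_n^*\ge0$ and $\bh\in L^2(Q_{\delta/2})$ to get
\begin{equation}\label{E2}
\|\partial_t\hat\bz_n\|_{L^2(Q_\delta)}\le C(\delta).
\end{equation}

\subsection{The limit $n\to\infty$}

Extended by zero in space, $\hat\bz_n$ is bounded in $W^{1,2}((\delta,T)\times\R^d)$ for every $\delta$. By Rellich's theorem and a diagonal argument, there are a subsequence and a $\bz\in L^2(0,T;W^{1,2}_0(\Omega))$ such that, for every $\delta$,
\[
\hat\bz_n\to\bz\quad\text{and}\quad\partial_t\hat\bz_n\rightharpoonup\partial_t\bz\qquad\text{in }L^2(Q_\delta).
\]
By \eqref{E2}, $\bz_n$ and $\tilde\bz_n$ differ from $\hat\bz_n$ by $O(\tau)$ in $L^2(Q_\delta)$. They are also bounded in $L^\infty(0,T;L^2(\Omega))$, so both converge to $\bz$ in $L^2(Q)$. In the limit, \eqref{E1} gives $\|\bz(t)\|_2^2\le C\int_0^t1+\|\bh\|_2\ds$. Hence $\bz\in\mathcal{C}([0,T];L^2(\Omega))$ and $\bz(0)=\mathbf{0}$.

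The functions $\bw_n:=P_n\bw_0+\bz_n$ satisfy $\beps(\bw_n)=\bG_n(\bT_n)$ and converge to $\bw_0+\bz$ in $L^2(Q)$. By \eqref{EL} and \eqref{K},
\[
\beta\diver\bT_n=\partial_t\hat\bz_n-P_n(\bh+K\tilde\bz_n)\rightharpoonup\partial_t\bz-\bh-K\bz\qquad\text{in }L^2(Q_\delta).
\]
So Proposition~\ref{closed} applies on each $Q_\delta$, and by \eqref{E1} the constant $\Lambda$ does not depend on $\delta$. We conclude that $\bT:=\bG^{-1}(\bE_0+\beps(\bz))$ is defined a.e., belongs to $L^1(Q)$, and solves \eqref{P} together with $\bz$.

It remains to return to $\bu:=\bu_0+J\bz$. Since $|\beps(\bz)|\le2L$, we have $\bz\in L^\infty(0,T;W^{1,2}_0(\Omega))$. The properties \eqref{class} and \eqref{law}--\eqref{boundary} now follow from the formula for $J$ and from \eqref{D1}, \eqref{D4} and \eqref{strain0}. Finally, \eqref{momentum} holds in the sense of distributions. Thus, for a.e.\ $t$, we have $\bT(t)\in L^1(\Omega)$ and $\diver\bT(t)=\partial_{tt}\bu(t)-\bef(t)\in L^2(\Omega)$, and Lemma~\ref{green} gives \eqref{WF}.

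\subsection{Uniqueness}

Let $(\bu_1,\bT_1)$ and $(\bu_2,\bT_2)$ be two solutions, and set $\bz:=\alpha(\bu_1-\bu_2)+\beta\partial_t(\bu_1-\bu_2)$. Then
\[
\bz\in\mathcal{C}([0,T];L^2(\Omega))\cap W^{1,2}_{loc}(0,T;L^2(\Omega)),\qquad\bz(0)=\mathbf{0},\qquad\bu_1-\bu_2=J\bz.
\]
For a.e.\ $t$ we have $\bz(t)\in W^{1,2}_0(\Omega)$, the field $\beps(\bz)=\bG(\bT_1)-\bG(\bT_2)$ is bounded, and $\beta\diver(\bT_1-\bT_2)=\partial_t\bz-K\bz\in L^2(\Omega)$. By Lemma~\ref{green} and the monotonicity of $\bG$,
\[
\int_\Omega(\partial_t\bz-K\bz)\cdot\bz\dx=-\beta\int_\Omega(\bT_1-\bT_2)\cdot\big(\bG(\bT_1)-\bG(\bT_2)\big)\dx\le0.
\]
Integrate over $(t_0,t)$, let $t_0\to0_+$ and use \eqref{K}. This gives $\|\bz(t)\|_2^2\le C\int_0^t\|\bz\|_2^2\ds$, so $\bz=\mathbf{0}$ by Gr\"{o}nwall's lemma. Hence $\bu_1=\bu_2$, and $\bT_1=\bT_2$ because $\bG$ is injective. \qed

\section{Proof of Theorem~\ref{power}}\label{s:power}

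Let $\mathcal{V}:=L^{p'}(0,T;V)$. We use the following classical facts about operators from a reflexive Banach space to its dual.
\begin{enumerate}
\item[(i)] A continuous, everywhere defined monotone map is maximal monotone, and a coercive maximal monotone operator is onto \cite[Chapter 32]{Zeidler}.
\item[(ii)] Let $\mathcal{M}$ be maximal monotone and everywhere defined. Then so is $\mathcal{B}^*\mathcal{M}\mathcal{B}$ for every bounded linear map $\mathcal{B}$ between reflexive spaces \cite{Pennanen}, and the sum of $\mathcal{M}$ and any maximal monotone operator is maximal monotone \cite{Rockafellar}.
\item[(iii)] The operator $\partial_t$ with domain $\{\bz\in\mathcal{V}:\partial_t\bz\in\mathcal{V}^*,\ \bz(0)=\mathbf{0}\}$ is maximal monotone. Every such $\bz$ lies in $\mathcal{C}([0,T];L^2(\Omega))$ and satisfies $\frac{\mathrm{d}}{\mathrm{d}t}\|\bz\|_2^2=2\langle\partial_t\bz,\bz\rangle$ \cite[Chapters 23 and 32]{Zeidler}.
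\end{enumerate}

Again we solve \eqref{P}, now with $\bE_0\in L^{p'}(Q)$ and $\bh\in\mathcal{V}^*$. By (i), $\bG:L^p(Q)\to L^{p'}(Q)$ is maximal monotone and onto. So the multivalued map $\mathcal{M}(\bE):=\bG^{-1}(\bE_0+\bE)$ is maximal monotone and everywhere defined. For $\bT\in\mathcal{M}(\beps(\bz))$, the growth conditions and Young's inequality give
\[
\bT\cdot\beps(\bz)\ge c|\beps(\bz)|^{p'}-C(1+|\bE_0|^{p'}).
\]
By (ii), (iii) and Korn's inequality in $W^{1,p'}_0(\Omega)$, the operator $\partial_t+\beta\,\beps^*\mathcal{M}\beps$ is maximal monotone and coercive. It therefore maps onto $\mathcal{V}^*$.

For $\by\in\mathcal{C}([0,T];L^2(\Omega))$, let $\mathcal{S}\by$ be a preimage of $\bh+K\by$. Monotonicity, (iii), \eqref{K} and Gr\"{o}nwall's lemma show that it is unique and that
\[
\|(\mathcal{S}\by_1-\mathcal{S}\by_2)(t)\|_2^2\le C\int_0^t\|\by_1-\by_2\|_2^2\ds.
\]
Hence a power of $\mathcal{S}$ is a contraction of $\mathcal{C}([0,T];L^2(\Omega))$, and $\mathcal{S}$ has exactly one fixed point $\bz$. The displacements $\bu\in\mathcal{U}$ of solutions of \eqref{model} correspond to the fixed points of $\mathcal{S}$ through $\bu=\bu_0+J\bz$. This proves existence, and the uniqueness of $\bu$. If $\bG$ is strictly monotone, then it is injective, and \eqref{law} determines $\bT$. \qed

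\end{document}
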